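# Avalanches, waiting times and intermittency in the fatigue of random fiber bundles

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a bundle of $N$ fibers under a constant stress $\sigma$, in which a noise $T$ lets fibers break below their strengths. Pradhan and Chakrabarti obtained the avalanche exponent 2 from a rate equation for identical fibers, and observed it numerically for random strengths. We derive the distribution itself, with proof, for the stochastic bundle with a general smooth strength distribution, when $\varepsilon=\sigma T$ is small and $N\varepsilon\gg\ln N$. The number of avalanches of size $m$ is $N\varepsilon A/[m(m-1)]$, where $A$ is given explicitly by the static load curve. The same amplitude function governs the waiting times, which have exponent 1, and the uninterrupted runs of avalanches, whose limit law decays as $1/(s^2\ln s)$. These laws replace the Gamma distribution and the exponent $5/2$ fitted in later simulations. Finally we prove the conjectured boundary between continuous and intermittent rupture and find its corrections: $\sigma_c/\sigma=1+T[\ln N-2\ln\ln N+\zeta_c+o(1)]$, where $\sigma_c$ is the static strength and $\zeta_c$ is an explicit constant.

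## I. Introduction

A solid held below its static strength can still fail, because noise breaks some of its elements and the others must take up their load. The damage is heard as a sequence of acoustic events, whose sizes and separations are among the few quantities measurable before failure. The fiber bundle with equal load sharing is the simplest model for them. Its static strength [2] and its quasi-static burst exponent $5/2$ [3] are well understood, and its use for fatigue goes back to Coleman [4].

Pradhan and Chakrabarti [1] gave each fiber a noise-induced breaking probability per time step, and called the number of fibers broken in one step an avalanche. A continuum rate equation for identical fibers led them to $D(m)\sim m^{-2}$, and simulations of three random bundles gave the same exponent. Pradhan, Chandra and Chakrabarti [5] then found that at low stress the rupture is interrupted by idle steps. They conjectured that this begins at a stress $\sigma_0\ge\sigma_c/(1+T\ln N)$, and used the right side as the phase boundary. They also fitted the waiting times by a Gamma law, and the sizes of uninterrupted runs by the exponent $2.5$, which they assigned to the quasi-static class. We know of no derivation of any of these laws for random strengths.

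Related models have been simulated in [6, 10, 11]. For Gaussian force noise [7], the equations of the infinite bundle were analysed asymptotically in [8, 9]. The picture of a narrow damage front moving through the strength distribution is taken from these two works. The idea of obtaining waiting times from a Poisson process with a slowly varying rate is familiar in seismology and in creep [12].

Here we first reduce the random bundle exactly to a binomial chain (Section II). For identical fibers we then derive the distributions of avalanches, waiting times and runs, using only two properties of the breaking rate (Section III). Next we prove these properties for random bundles, which gives the main result, and we locate the phase boundary (Section IV). All results are analytic, and no simulations are reported.

## II. The model as a binomial chain

Give each fiber an independent rank $v$, uniform on $(0,1)$, and a strength $x(v)$, where $x$ is nondecreasing. When a fraction $u$ has broken, each survivor carries the stress $\sigma/(1-u)$. In one step the survivors break independently, with the probability used in [1, 5]:

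$$P(v,u)=\min\left\{1,\ e^{[\sigma-E(v,u)]/\varepsilon}\right\},\qquad E(v,u)=(1-u)\,x(v),\qquad \varepsilon=\sigma T. \tag{1}$$

The load is redistributed between steps. The static load curve is $g(u)=E(u,u)$, and its maximum is the static strength $\sigma_c$.

Let $n_t=N(1-u_t)$ fibers be intact before step $t$, and let $m_t$ of them break in it. We call $m_t$ the *avalanche* size. The step is *idle* if $m_t=0$ and *active* otherwise. A *waiting time* $w$ is the difference between the times of two successive active steps. A *burst* is a maximal run of active steps, and its size $s$ is the number of fibers it breaks. We write $D[m,m')$ and $W[w,w')$ for the numbers of avalanches and waiting times in the given ranges, and $B(s)$ for the number of bursts of size $s$.

We work in the limit

$$N\to\infty,\qquad \varepsilon\to0,\qquad N\varepsilon/\ln N\to\infty, \tag{2}$$

with $\sigma$ and $T$ bounded. This includes weak noise at fixed stress, and small stress at fixed noise. The random bundles in Fig. 4 of [1] have $0.02\le\varepsilon\le0.048$ and $N\varepsilon\ge2000$. The sign $\simeq$ means that the ratio tends to 1 in probability. The letters $c,C$ denote positive constants independent of $N$.

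Define

$$q_t(v)=\prod_{j<t}[1-P(v,u_j)],\qquad a_t=\int_0^1(1-q_t)\,dv,\qquad r_t=a_{t+1}-a_t=\int_0^1q_t(v)P(v,u_t)\,dv. \tag{3}$$

A history $m_0,\dots,m_{t-1}$ fixes all the loads, and under prescribed loads the fibers are independent. The probability of the history is therefore

$$\frac{N!}{m_0!\cdots m_{t-1}!\,n_t!}\;r_0^{m_0}\cdots r_{t-1}^{m_{t-1}}(1-a_t)^{n_t}.$$

The same formula results if we scatter $N$ independent uniform points on $(0,1)$ and let $m_t$ count those in $(a_t,a_{t+1}]$. We use this description, which is in the spirit of Sellke's construction for epidemics [13]. If $G$ is the empirical distribution function of the points, then $u_t=G(a_t)$. The "past" at step $t$ means the points in $(0,a_t]$. Given the past, $m_t$ is binomial with parameters $n_t$ and $r_t/(1-a_t)$.

We call $\lambda_t=Nr_t$ the *breaking rate*, and put $\lambda(a)=\lambda_t$ for $a_t\le a<a_{t+1}$. A sum over steps is then exactly an integral over the corresponding range of $a$:

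$$\sum_t\phi(\lambda_t)=N\int\frac{\phi(\lambda(a))}{\lambda(a)}\,da. \tag{4}$$

Two elementary estimates are needed. First, with probability tending to one,

$$|G(b)-G(a)-(b-a)|\le\eta_N\,(|b-a|+\varepsilon)\quad\text{for all }a,b, \tag{5}$$

where $\eta_N=(\ln N/N\varepsilon)^{1/4}\to0$. To see this, cut $(0,1)$ into equal cells of length between $\eta_N\varepsilon/8$ and $\eta_N\varepsilon/4$. By Chernoff's bound, every cell count has relative error at most $\eta_N/2$, except with probability $2N\exp(-\eta_N^3N\varepsilon/96)\to0$. An interval consists of whole cells and at most two partial ones, which gives (5). All estimates on rates below are uniform over the configurations obeying (5).

Second, let $X$ be a sum of successive variables with values in $[0,1]$. Let its *compensator* $Y$ be the sum of their conditional means given the past. Then

$$\Pr(|X-Y|\ge h,\ Y\le M)\le M/h^2. \tag{6}$$

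This is Chebyshev's inequality for the martingale $X-Y$, stopped before $Y$ exceeds $M$. Thus we may replace a large count by its compensator. By the same stopping argument, $Y\to\infty$ implies $X\to\infty$. If $Y\to0$, a count $X$ vanishes with probability tending to one.

Fix $\delta>0$. By (5), for the steps with $a_{t+1}\le1-\delta\varepsilon$ we have $n_t\to\infty$, and the binomial mean is $(1+o(1))\lambda_t$. The other steps, apart from the first of them, break at most $2\delta N\varepsilon$ fibers. They change $D[m,m')$ by $O(1+\delta N\varepsilon/m)$, and $W$ and $B$ by $O(\delta N\varepsilon)$. In these three counts we omit them, and let $\delta\to0$ at the end.

## III. Fatigue in a homogeneous fiber bundle

### (a) Breaking rate

Events of a given kind occur mainly when the rate is near some value $\mu$. We take $\mu=m$ for avalanches, $\mu=1/w$ for waiting times and $\mu=1$ for bursts. We assume that $\mu=o(N\varepsilon)$ and that the limit

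$$y=\lim y_N,\qquad y_N=\sigma+\varepsilon\ln(N\varepsilon/\mu), \tag{7}$$

exists. Note that $\mu=N\varepsilon\,e^{(\sigma-y_N)/\varepsilon}$.

Let all strengths equal $\sigma_c$, so that $g(u)=\sigma_c(1-u)$, and let $0<y<\sigma_c$. By (3),

$$\lambda_t=\min\{N(1-a_t),\Lambda(a_t)\},\qquad \Lambda(a)=N(1-a)\,e^{[\sigma-\sigma_c(1-G(a))]/\varepsilon}.$$

On $[0,1-\delta\varepsilon]$ the function $\varepsilon\ln(\Lambda/\mu)$ tends uniformly to $y-g$, and the jumps of $\ln\Lambda$ are $o(1)$. So there is a point $b\to1-y/\sigma_c$ with $\Lambda(b)/\mu\to1$. By (5), $\ln[\Lambda(b+\varepsilon z)/\mu]$ tends to $\sigma_cz$ for bounded $z$. It is at least $cz-C$ for $z>0$, and at most $C-c|z|$ for $z<0$.

These estimates pass from $\Lambda(a)$ to $\lambda(a)$. To the left of $b$ we use $a_t\le a$. To the right, either $\lambda_t\ge N\varepsilon$ or $a-a_t\le\varepsilon$. For bounded $z$ we have $r_t=O(\mu/N)=o(\varepsilon)$.

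We record the outcome in a form that will also fit random bundles. There are a width $d$, with $\varepsilon\le d\to0$, and a fixed finite number of centres $b_i$, tending to distinct points of $(0,1)$, with the following properties.

**(R1)** $\lambda(b_i+dz)/\mu\to\ell_i(z)$ uniformly for bounded $z$. Each $\ell_i$ is continuous, positive and takes each value at most twice.

**(R2)** Let $z(a)$ be the distance from $a$ to the nearest centre, in units of $d$. The centres cut $[0,1-\delta\varepsilon]$ into intervals, each of which is either *high* or *low*:

$$\lambda(a)\ge c\min\{N\varepsilon,\ \mu e^{cz(a)}\}\ \ \text{(high)},\qquad \lambda(a)\le C\mu e^{-cz(a)}\ \ \text{(low)}.$$

Here there is one centre, $d=\varepsilon$ and $\ell(z)=e^{\sigma_cz}$. For identical fibers, Ref. [1] multiplies (1) by the ratio of the current stress to $\sigma_c$ when this is below 1. That factor lies between $c\varepsilon$ and 1 and varies slowly, so it only moves $b$ by $o(1)$.

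The rest of this section uses nothing about the bundle except (R1) and (R2). We call a step *large* if $\lambda_t\ge cN\varepsilon$, with the constant of (R2). By (5), a large step breaks at least $cN\varepsilon/2$ fibers.

### (b) Avalanche size distribution

Let $2\le m<m'$. Either both are fixed, or $m\to\infty$ and $m'/m\to L\in(1,\infty)$. Large steps do not contribute to $D[m,m')$.

For the other steps let $Q_t$ be the conditional probability that $m\le m_t<m'$. The second factorial moment of the binomial gives $Q_t\le\min\{1,8\lambda_t^2/m^2\}$. By (4), the compensator is $(N/m)\int Q_t\,(m/\lambda)\,da$. By (R2), its integrand is at most

$$8\min\{\lambda/m,\ m/\lambda\}\le Ce^{-cz(a)}.$$

Dominated convergence and (6) now give

$$D[m,m')=\frac{Nd}{m}\left[\sum_i\int\frac{Q(\ell_i(z))}{\ell_i(z)}\,dz+o(1)\right], \tag{8}$$

with $o(1)$ understood in probability. For fixed $m$ the Poisson limit of the binomial gives $Q(\ell)=\sum_{j=m}^{m'-1}\pi_j(m\ell)$, where $\pi_j(\lambda)=e^{-\lambda}\lambda^j/j!$. For $m\to\infty$ the law of large numbers shows that $Q$ is the indicator of $1<\ell<L$.

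Suppose that $d=\varepsilon$ and $\ell_i(z)=e^{-g_iz}$, and put $A=\sum_i1/|g_i|$. Then $\sum_i\int dz$ becomes $A\int d\ell/\ell$. Since $\int_0^\infty\pi_j(\lambda)\lambda^{-2}d\lambda=1/[j(j-1)]$, both cases give

$$\boxed{D[m,m')\simeq N\varepsilon A\sum_{j=m}^{m'-1}\frac1{j(j-1)}.} \tag{9}$$

For identical fibers $A=1/\sigma_c$. This proves the exponent of [1] for the stochastic bundle, and fixes the amplitude and the form at small sizes.

### (c) Waiting time distribution

Let $2\le w<w'$, either both fixed or with $w\to\infty$ and $w'/w\to L\in(1,\infty)$. Let $t_k$ be the $k$-th active step and $w_k=t_{k+1}-t_k$. Put $\alpha_k=a_{t_k+1}$, and let $\xi_k$ be the first point beyond $\alpha_k$.

The remaining $n=n_{t_k+1}$ points are uniform on $(\alpha_k,1)$. Hence

$$e_k=-n\ln\frac{1-\xi_k}{1-\alpha_k}$$

is a unit exponential variable, independent of the past. With probability tending to one, all $e_k\le2\ln N$. Then $N(\xi_k-\alpha_k)=(1+o(1))e_k$, and this gap has length $o(\varepsilon)$. The waiting time $w_k$ is the number of steps needed to cross it.

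Fix a large $K$. Call a step *high* if $\lambda_t>K\mu$, *low* if $\lambda_t<\mu/K$, and *central* otherwise. This is known before the step is made. By (R1) and (R2), central steps lie at bounded $z$. High and low steps lie in intervals of the same name, at $z\ge Z$, where $Z\to\infty$ as $K\to\infty$. We classify each wait by its step $t_k$.

*High steps.* A wait with $w_k\ge w$ contains at least $w/2$ idle steps. These are not large, and they lie in a high interval at $z\ge Z-1$. By (4) and (R2) there are at most $CNd\,w\,e^{-cZ}$ such steps. So there are at most $CNd\,e^{-cZ}$ such waits.

*Low steps.* By (3) the rate decreases during an idle period. So $w_k<w'$ requires $e_k\le2w'\lambda_{t_k+1}$, which has conditional probability at most $Ce^{-cz(\alpha_k)}$. The points $\xi_k$ are distinct, so by (5) at most $CNd$ indices $k$ fall in any unit range of $z$. The compensator of these waits is therefore at most $CNd\,e^{-cZ}$. This estimate holds for $w=1$ too.

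*Central steps.* By (R1), all rates in the gap equal $(1+o(1))\lambda_{t_k}$. The event $w\le w_k<w'$ is thus the event $(w-1)\lambda_{t_k}<e_k\le(w'-1)\lambda_{t_k}$, up to factors $1+o(1)$ in the two limits. The latter has probability $\phi(\lambda_{t_k})$, where

$$\phi(\lambda)=e^{-(w-1)\lambda}-e^{-(w'-1)\lambda}.$$

By (6), the count may be replaced by the sum of $\phi(\lambda_t)$ over active central steps. A second use of (6) replaces this by the sum of $(1-e^{-\lambda_t})\phi(\lambda_t)$ over all central steps.

Applying (4) and letting $K\to\infty$, we obtain

$$W[w,w')=Nd\left[\sum_i\int\frac{1-e^{-\lambda}}{\lambda}\,\phi(\lambda)\Big|_{\lambda=\ell_i(z)/w}dz+o(1)\right]. \tag{10}$$

For exponential profiles we need $\omega_j=\int_0^\infty(1-e^{-\lambda})^2e^{-(j-1)\lambda}\lambda^{-2}d\lambda$. Its second derivative in $j$ is $1/(j-1)-2/j+1/(j+1)$, and it vanishes as $j\to\infty$. Hence

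$$\boxed{W[w,w')\simeq N\varepsilon A\sum_{j=w}^{w'-1}\omega_j,\qquad \omega_j=(j+1)\ln(j+1)-2j\ln j+(j-1)\ln(j-1).} \tag{11}$$

Since $\omega_j\sim1/j$, the waiting time exponent is 1.

### (d) Burst size distribution

Fix $s\ge2$. Apart from the first and last bursts, a burst of size $s$ is an occurrence of a pattern $(0,j_1,\dots,j_k,0)$ in the sequence $m_t$, with all $j_i\ge1$ and $\sum j_i=s$. There are finitely many patterns. We classify an occurrence by its first step.

If that step is high, it is idle and so not large. There are at most $CNd\,e^{-cZ}$ such steps. If it is low, the pattern contains either an avalanche of size between 2 and $s$ or a waiting time 1, in a low interval at $z\ge Z-1$. By the estimates in (b) and (c), these contribute a fraction of $Nd$ that vanishes as $K\to\infty$.

There are $O(Nd)$ central steps $t$. Along a pattern starting at one of them, the rate stays equal to $(1+o(1))\lambda_t$. By (6), we may replace the indicator of the last entry $j$ of the pattern by $\pi_j(\lambda_t)$, with total error $o(Nd)$. We repeat this for each earlier entry in turn.

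Summing over patterns, $B(s)$ is replaced by $\sum_t\Pi(\lambda_t)$, where

$$\Pi(\lambda)=\frac{\lambda^s}{s!}\sum_{k=1}^s\mathcal S(s,k)\,e^{-(k+2)\lambda}$$

and $\mathcal S(s,k)$ is the number of maps from $s$ objects onto $k$ objects. For exponential profiles, (4) gives $N\varepsilon A\int\Pi(\lambda)\lambda^{-2}d\lambda$, that is,

$$\boxed{B(s)\simeq N\varepsilon A\,\frac{c_s}{s(s-1)},\qquad c_s=\sum_{k=1}^s\frac{\mathcal S(s,k)}{(k+2)^{s-1}}.} \tag{12}$$

To find the tail, write $\mathcal S(s,k)=k^sp_k$, where $p_k$ is the probability that $s$ random balls occupy all of $k$ boxes. Let $\theta_k=k(1-1/k)^s$ be the mean number of empty boxes. It is known that $p_k\to e^{-\theta}$ when $k\to\infty$ and $\theta_k\to\theta$ [14]. Negative association of the occupancy numbers [15] gives $p_k\le e^{-\theta_k}$.

The $k$-th term of $c_s$ is $(k+2)(1+2/k)^{-s}p_k$. The terms with $k\le s^{2/3}$ or $\theta_k>s^{1/2}$ sum to less than any power of $1/s$. The others equal

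$$(1+o(1))\,\frac{\theta_k^2p_k}{k}=(1+o(1))\,\theta_k^2p_k\,\frac{\ln\theta_{k+1}-\ln\theta_k}{1+s/k}.$$

Here the increments of $\ln\theta_k$ tend to zero and $s/k\ge c\ln s$. Also $s/k\sim\ln s$ when $\theta_k$ is of order one. So $c_s\ln s$ is a dominated Riemann sum for $\int_0^\infty\theta e^{-\theta}d\theta=1$, and

$$\frac{c_s}{s(s-1)}\sim\frac1{s^2\ln s}\qquad(s\to\infty). \tag{13}$$

The exponent of the limit law is therefore 2, not $5/2$. The logarithm can easily be mistaken for a larger exponent. The finite sum (12) gives $c_5=0.605$ and $c_{10}=0.477$, so the log-log slope between $s=5$ and $s=10$ is $-2.51$. This is the value fitted in [5].

## IV. Fatigue in random fiber bundles

Let $x(v)$ be positive and continuously differentiable on $(0,1)$, with $x'>0$ and $\int_0^1x^2dv<\infty$. Then $g(u)\to0$ as $u\to1$, and we put $g(0)=x(0+)$. The three distributions of [1] and all Weibull distributions are included.

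### (a) Breaking rate

The rate now depends on the whole history through $q_t$. We show that, where it matters, it is a function of the present state alone. Let $\gamma$ be Euler's constant, and define

$$\Lambda(a)=\frac{e^\gamma N\varepsilon}{\nu(a)}\,p(a),\qquad p(a)=e^{[\sigma-E(a,G(a))]/\varepsilon},\qquad \nu(a)=\partial_vE(a,a)=(1-a)x'(a). \tag{14}$$

We claim that, for $a$ in any fixed compact interval $J\subset(0,1)$,

$$\text{(i) }\ \lambda(a)\ge c\min\{N\varepsilon,\Lambda(a)\},\qquad\text{(ii) }\ \frac{\lambda(a)}{\Lambda(a)}\to1\ \text{ whenever }\ \frac{\Lambda(a)}{N\varepsilon}\to0. \tag{15}$$

Let $t$ be the step with $a_t\le a<a_{t+1}$.

*Lower bound.* The function $q_t\le1$ has integral $1-a_t$, so its integral over $(0,a_t+\Delta)$ is at least $\Delta$. As $P$ decreases in $v$,

$$r_t\ge\Delta\,P(a_t+\Delta,u_t)\qquad(0<\Delta<1-a_t). \tag{16}$$

If $r_t\ge\varepsilon$, (i) is trivial. Otherwise $a-a_t<\varepsilon$, and (i) follows from (5) and (16) with $\Delta=\varepsilon$.

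*Position of the front.* For (ii) it suffices to consider sequences along which $a$ converges and $p=p(a)\to0$. Let $\nu$ be the limit of $\nu(a)$. Put $h_j(v)=-\ln[1-P(v,u_j)]$ and $H_j=\sum_{i<j}h_i=-\ln q_j$, allowing infinite values.

Let $v<v'$, with at least one of them in a fixed compact neighbourhood of $J$ in $(0,1)$. Then $E(v',u)-E(v,u)\ge c(v'-v)$ for all $u\le G(a)$. The function $-\ln(1-P)$ is convex and vanishes at $P=0$. Hence

$$H_j(v')\le e^{-c(v'-v)/\varepsilon}H_j(v)\qquad(j\le t+1). \tag{17}$$

If $H_j(v)\ge1$, this gives $\int_0^vq_j\le C\varepsilon$. If $H_j(v)\le2$, it gives $\int_v^1(1-q_j)\le C\varepsilon$. So there is a constant $z_0$ such that

$$H_j(v)\ge1\ \Rightarrow\ a_j>v-z_0\varepsilon,\qquad H_j(v)\le2\ \Rightarrow\ a_j<v+z_0\varepsilon. \tag{18}$$

From now on we write ranks as $v=a+\varepsilon z$, and regard $H_j$, $h_j$ and $q_j$ as functions of $z$. Since $P$ increases with $u$, for all $j\le t$ we have

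$$P(a+\varepsilon z,u_j)\le p\,e^{-cz}\ \ (z\ge0),\qquad P(a+\varepsilon z,u_j)\le p\,e^{C|z|}\ \ (z\le0).$$

Near $a$ the second bound follows from the smoothness of $E$. Far from $a$ it follows from $P\le1$ and $1/p\le e^{C/\varepsilon}$. In particular, $h_j(z)\to0$ for bounded $z$, uniformly in $j\le t$.

Because $a_t\le a<a_{t+1}$, (18) gives $H_t(z_0)<1$ and $H_{t+1}(-z_0)>2$. Hence $H_t(-z_0)>1$. By (17),

$$1-q_t(z)\le e^{-c(z-z_0)}\ \ (z\ge z_0),\qquad q_t(z)\le\exp\left[-e^{c(|z|-z_0)}\right]\ \ (z\le-z_0). \tag{19}$$

Thus $q_tP/p$ has an integrable majorant in $z$, and $r_t\le C\varepsilon p=o(\varepsilon)$. It follows that $a-a_t$ and $G(a)-u_t$ are both $o(\varepsilon)$. Therefore $P(a+\varepsilon z,u_t)/p\to e^{-\nu z}$.

*Shape of the front.* Fix $M>z_0$, and let $t_0\le t$ be the first time with $a_{t_0}>a-M\varepsilon$. By (18), $H_{t_0-1}(z_0-M)<1$. One further step adds $o(1)$. So, by (17),

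$$H_{t_0}(z)\le2e^{-c(z+M-z_0)}\qquad(z\ge z_0-M).$$

For $t_0\le j<t$, (5) shows that $u_j-a\to0$. Hence $h_j(z)/h_j(z_0)\to e^{-\nu(z-z_0)}$, uniformly in these $j$. Summing over $j$ and using $H_t(z_0)<1$, we get for each fixed $z$

$$H_t(z)=e^{-\nu(z-z_0)}H_t(z_0)+O(e^{-cM})+o(1).$$

As $M$ is arbitrary, every subsequence has a further subsequence along which $H_t(z)\to\beta e^{-\nu z}$. The constant $\beta$ is positive because $H_t(-z_0)>1$.

It is fixed by the definition of $a_t$, which reads $\int[q_t(z)-\mathbf 1_{z>0}]\,dz=(a-a_t)/\varepsilon\to0$. By (19) we may pass to the limit, and the mean of the Gumbel distribution gives

$$0=\int_{-\infty}^\infty\left[\exp(-\beta e^{-\nu z})-\mathbf 1_{z>0}\right]dz=-\frac{\ln\beta+\gamma}{\nu}.$$

So $\beta=e^{-\gamma}$ along every subsequence. Finally, dominated convergence in (3) gives

$$\frac{r_t}{\varepsilon p}\to\int_{-\infty}^\infty e^{-\nu z}\exp(-\beta e^{-\nu z})\,dz=\frac{e^\gamma}{\nu},$$

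which proves (ii).

### (b) Avalanches, waiting times and bursts

Suppose that $0<y<\sigma_c$, that $y\ne g(0)$, and that $g'\ne0$ at every root of $g(u)=y$. There are then finitely many roots $u^{(i)}$. We verify (R1) and (R2) with $d=\varepsilon$. Take $J=[\eta,1-\eta]$, with $\eta$ small and fixed.

*The middle range.* Put $g_N(a)=E(a,G(a))$. On $J$,

$$\ln[\Lambda(a)/\mu]=\gamma-\ln\nu(a)+[y_N-g_N(a)]/\varepsilon.$$

By (5), $g_N\to g$ uniformly. Also by (5), for $a,a'$ near $u^{(i)}$ the difference $g_N(a)-g_N(a')$ equals $a-a'$ times a number close to $g'(u^{(i)})$, plus $o(\varepsilon)$. So there are points $b_i\to u^{(i)}$ with

$$\Lambda(b_i+\varepsilon z)/\mu\to e^{-g'(u^{(i)})z}$$

uniformly for bounded $z$. Moreover $\ln(\Lambda/\mu)\ge cz(a)-C$ on the sides where $g<y$, and $\ln(\Lambda/\mu)\le C-cz(a)$ on the sides where $g>y$. Away from the roots this uses only $|g_N-y_N|\ge c$ and $z(a)\le1/\varepsilon$. Now (15)(i) gives the high bound, and (15)(ii) gives both the low bound and (R1).

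*The start, $a\le\eta$.* By (3) and (16),

$$N\eta\,P(2\eta,0)\le\lambda(a)\le NP(0+,2\eta).$$

Both $E(2\eta,0)$ and $E(0+,2\eta)$ are close to $g(0)$. If $g(0)<y$, the left side is at least $c\min\{N\varepsilon,\mu e^{c/\varepsilon}\}$. If $g(0)>y$, the right side is at most $\mu e^{-c/\varepsilon}$.

*The end, $1-\eta\le a\le1-\delta\varepsilon$.* If $r_t\ge\varepsilon$, the high bound holds. Otherwise $S=1-a_t$ lies in $[\delta\varepsilon,2\eta]$, and $u_t\ge1-2S$ by (5). For small $\eta$ we have $E(1-S/2,1-2S)=4g(1-S/2)\le y/2$. Then (16) with $\Delta=S/2$ gives $\lambda\ge(\delta/2)\min\{N\varepsilon,\mu e^{c/\varepsilon}\}$.

We have proved the following.

**Main result.** *Consider a random bundle as above, in the limit (2). Let $\mu=o(N\varepsilon)$, and let the level $y$ in (7) lie in $(0,\sigma_c)$, differ from $g(0)$ and not be a critical value of $g$. Then the avalanche law (9), the waiting time law (11) and the burst law (12) hold with*

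$$\boxed{A=A(y)=\sum_{u:\,g(u)=y}\frac1{|g'(u)|}.} \tag{20}$$

Thus disorder enters only through $A$, the probability density of $g(v)$ for a uniform rank $v$. Avalanches of size $m$ probe this density at the load $\sigma+\varepsilon\ln(N\varepsilon/m)$, and waiting times $w$ probe it at $\sigma+\varepsilon\ln(N\varepsilon w)$. These loads hardly change when $m$ or $w$ changes by a fixed factor, which is why the exponents are universal.

For the three strength densities on $(0,1)$ simulated in [1], formula (20) reads as follows.

| Density | $\sigma_c$ | $A(y)$ |
|---|---|---|
| $1$ | $1/4$ | $(1/4-y)^{-1/2}$ |
| $2x$ | $\sqrt{4/27}$ | $\sum 2x/\lvert1-3x^2\rvert$, over roots in $(0,1)$ of $x(1-x^2)=y$ |
| $2(1-x)$ | $4/27$ | $\sum 2/\lvert1-3x\rvert$, over roots in $(0,1)$ of $x(1-x)^2=y$ |

The proof used little about $E$. It needs $E$ to be continuously differentiable, with $\partial_vE>0$ and $\partial_uE\le0$, to have a limit at $(0,0)$, and to satisfy $\limsup_{S\to0}E(1-S/2,1-2S)<y$. So the result also covers the Arrhenius rule of [6] at fixed $\sigma$. That rule is (1) with $\varepsilon=T$ and $E=x(v)-\sigma u/(1-u)$, and $\sigma_c$ in the statement then stands for $\max g$.

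### (c) The cutoffs

We return to the rule (1). From now on let $\limsup\sigma<\sigma_c$. Let $g$ attain its maximum at a single point $u_*\in(0,1)$, with $g(0)<\sigma_c$ and $\kappa=-g''(u_*)>0$. Since $g'(u_*)=0$, we have $\nu(u_*)=x(u_*)=\sigma_c/(1-u_*)$.

If $N\varepsilon^2\to\infty$, then $\sup|G(a)-a|=O(N^{-1/2})=o(\varepsilon)$ in probability, and we may replace $G(a)$ by $a$ in (14). The minimum of $\Lambda$ on $J$ is then asymptotic to

$$\lambda_*=e^\gamma(1-u_*)\,\frac{N\varepsilon}{\sigma_c}\;e^{-(\sigma_c-\sigma)/\varepsilon}. \tag{21}$$

Suppose also that $\lambda_*/\mu\to\rho\in(0,\infty)$, so that $y=\sigma_c$. On $J$ we have $\sigma_c-g(a)\ge c(a-u_*)^2$. By (15) and the two end estimates above, (R1) and (R2) hold with the single centre $u_*$, two high intervals, $d=\sqrt{\varepsilon/\kappa}$ and $\ell(z)=\rho e^{z^2/2}$.

For $m\to\infty$ and $w\to\infty$, equations (8) and (10) then say that the counts in bins are, to leading order, the integrals of the densities

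$$D(m)=N\sqrt{\frac{2\varepsilon}{\kappa}}\;\frac{\mathbf 1_{m>\lambda_*}}{m^2\sqrt{\ln(m/\lambda_*)}}, \tag{22}$$

$$W(w)=N\sqrt{\frac{2\varepsilon}{\kappa}}\int_{\lambda_*}^\infty\frac{e^{-\lambda w}\,d\lambda}{\sqrt{\ln(\lambda/\lambda_*)}}. \tag{23}$$

So when $\lambda_*\gg1$, the avalanche distribution starts at a singular lower edge and carries a logarithmic correction.

When $\lambda_*\ll1$, the waiting times are cut off at $1/\lambda_*$. The function (23) behaves as $w^{-1}[\ln(1/\lambda_*w)]^{-1/2}$ for small $\lambda_*w$, and as $w^{-1/2}e^{-\lambda_*w}$ for large $\lambda_*w$. It is not a Gamma density. Its power-law factor passes from exponent 1 to exponent $1/2$, and the value $0.74$ fitted in [5] for random bundles lies between them.

### (d) Onset of intermittent rupture

Following [5], we call the rupture *continuous* if no idle step occurs before failure, and *intermittent* otherwise. We compare $\lambda_*$, defined by (21), with $\ln N$. Fix $0<\chi<1$.

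*Suppose that $\lambda_*\ge(1+\chi)\ln N$.* Then (21) forces $\varepsilon\ge c/\ln N$, so $\Lambda\ge(1-o(1))\lambda_*$ on $J$. Apply (15)(ii) where $\Lambda$ is at most a large multiple of $\ln N$, and (15)(i) elsewhere. Together with the estimate for $a\le\eta$, this gives $\lambda(a)\ge(1+\chi/2)\ln N$ for all $a\le1-\eta$.

There are at most $N$ steps in this range, and each is idle with conditional probability at most $N^{-1-\chi/3}$. By (6), with probability tending to one, all steps with $n_t>2\eta N$ are active.

For the steps with $n=n_t\le2\eta N$ we return to the actual fibers. With probability tending to one, their squared strengths sum to at most $MN$, for a constant $M$. Then at least $n/2$ survivors have $x\le\sqrt{2MN/n}$, and hence $E\le\sqrt{2Mn/N}$.

If $n/N\le\sigma^2/(2M)$, these fibers break with certainty. Otherwise $n\ge cN/\ln^2N$, because $\sigma=\varepsilon/T$. For small $\eta$ the step is then idle with probability at most

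$$\exp\left[-\tfrac n2\,e^{-2\sqrt{M\eta}/\varepsilon}\right]\le\exp(-N^{1/3}).$$

At most $N$ steps precede the first idle one, so with probability tending to one there is none. The same bound with $\eta=1/2$ shows that the rupture is also continuous whenever $\varepsilon$ stays bounded away from zero.

*Suppose that $\lambda_*\le(1-\chi)\ln N$.* Consider the steps inside $[u_*,u_*+\varepsilon]$.

If $\varepsilon\ge N^{-\chi/4}$, then (15)(ii) gives $\lambda\le(1-\chi/2)\ln N$ there. So there are at least $N\varepsilon/\ln N-2$ such steps, each idle with conditional probability at least $N^{-1+\chi/3}$.

If $\varepsilon<N^{-\chi/4}$, then $\lambda\le CNe^{-c/\varepsilon}\to0$ there. So there are at least $N\varepsilon$ such steps, each idle with conditional probability at least $1/2$.

In both cases the compensator of the number of idle steps diverges, and so does that number. We conclude that, in the limit (2),

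$$\boxed{\Pr(\text{continuous rupture})\to\begin{cases}1,&\liminf\lambda_*/\ln N>1,\\0,&\limsup\lambda_*/\ln N<1.\end{cases}} \tag{24}$$

Now fix any $T>0$, and write $\sigma_c/\sigma=1+T(\ln N-2\ln\ln N+\zeta)$ with $\zeta$ fixed. Then $\varepsilon\ln N\to\sigma_c$, so (2) holds automatically, and $\lambda_*/\ln N\to(1-u_*)e^{\gamma-\zeta}$. Since $\lambda_*$ increases with $\sigma$, the boundary is

$$\sigma_0=\frac{\sigma_c}{1+T\,[\ln N-2\ln\ln N+\zeta_c+o(1)]},\qquad \zeta_c=\gamma+\ln(1-u_*). \tag{25}$$

This proves the inequality conjectured in [5] for large $N$, shows that its two sides have ratio tending to one, and supplies the next two terms. For the three densities in the table, $1-u_*$ equals $1/2$, $2/3$ and $4/9$.

## V. Summary and discussions

We have reduced the noisy random bundle to a binomial chain, and shown that its breaking rate is asymptotically a function of the damage alone. Events of a given scale come from the short stretches in which this rate passes exponentially through that scale. This gives the laws (9), (11) and (12) for avalanches, waiting times and bursts, with the common amplitude function (20). The avalanche exponent observed in [1] is thereby proved for random strengths, and extended to a full distribution with a lower cutoff (22).

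Of the findings of [5], the phase boundary is confirmed and sharpened in (24) and (25). The Gamma law is replaced by (11) and (23). The burst law does not belong to the quasi-static class, although its slope at small sizes is very close to $5/2$. This does not bear on the athermal cascades counted in [11], which are defined differently.

The results are limit theorems without error bounds, and the corrections to (25) decay only slowly with $N$. The burst tail (13) refers to taking $N\to\infty$ before $s\to\infty$. We have not treated avalanches of size $N\varepsilon$ or more, noise so weak that $N\varepsilon=O(\ln N)$, or local load sharing.

Equation (20) also suggests a test of the model. The event statistics of a single fatigue run at stress $\sigma$ are set by the slopes of the static load curve at loads between $\sigma$ and $\sigma_c$, so the two measurements can be compared directly.
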